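\documentclass[11pt]{amsart}
\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\hE}{\widehat{E}}

\begin{document}

\title{Unimodular triangulations of Cayley sums of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
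We prove that the Cayley sum of any number of lattice polygons with the same normal fan has a regular unimodular triangulation. If the fan is smooth, the triangulation can also be chosen flag. As a consequence, B{\o}gvad's conjecture holds, with a quadratic Gr\"obner basis, for every ample line bundle on an iterated toric bundle whose fibres are smooth toric surfaces or projective spaces. We also give two parallelograms whose Cayley sum has the integer decomposition property but no unimodular triangulation.
\end{abstract}

\maketitle

\section{Introduction}

An ample line bundle on a smooth projective toric variety corresponds to a smooth lattice polytope. Oda \cite{oda} asked whether the resulting embedding is always projectively normal, and B{\o}gvad conjectured that its ideal is generated by quadrics. The strongest question of this kind asks whether every smooth polytope has a \emph{quadratic triangulation}, i.e.\ one that is regular, unimodular and flag, cf.\ \cite{hpps}. Such a triangulation gives projective normality, a quadratic Gr\"obner basis and the Koszul property.

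Bruns, Gubeladze and Trung \cite{bgt} constructed quadratic triangulations of polygons with at least four lattice points on the boundary. Quadratic triangulations can also be lifted along fibrations of polytopes into segments, see \cite{dhz}, \cite{hpps}, and this covers towers of projective bundles. For recent work on smooth combinatorial products of simplices see \cite{cll}. Projective normality is now known for all smooth three-dimensional polytopes, see \cite{cl}.

The next case is that of fibrations into polygons. Over a unimodular simplex such a fibration is a Cayley sum $\Cay(P_1,\dots,P_k)$ of polygons with a common normal fan. If the fan is smooth, these are the polytopes of toric $\mathbb{P}^{k-1}$-bundles over a smooth toric surface, embedded as scrolls.

Fakhruddin \cite{fak} showed that every lattice point of $P_1+P_2$ is a sum of lattice points of $P_1$ and $P_2$ if the normal fan of $P_2$ is smooth and refines that of $P_1$. Haase, Nill, Paffenholz and Santos \cite{hnps} removed the smoothness assumption, and Codenotti and Santos \cite{cs} proved that $\Cay(P_1,P_2)$ is then covered by unimodular tetrahedra. These results do not produce a triangulation. To our knowledge its existence was open even for two smooth polygons with the same normal fan. We solve this problem for any number of polygons.

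\begin{theorem}\label{th main}
Let $P_1,\dots,P_k$ be lattice polygons with the same normal fan. Then $\Cay(P_1,\dots,P_k)$ has a regular unimodular triangulation. If the fan is smooth, it has a quadratic triangulation.
\end{theorem}

This answers the question on quadratic triangulations for the following varieties, with no bound on the dimension, the Picard number or the degree.

\begin{theorem}\label{th towers}
Let $X=X_r\to X_{r-1}\to\cdots\to X_0=\mathrm{pt}$ be a sequence of toric fibre bundles whose fibres are smooth projective toric surfaces or projective spaces. Then the polytope of every ample line bundle $\mathcal L$ on $X$ has a quadratic triangulation. In particular, $|\mathcal L|$ embeds $X$ as a projectively normal variety whose ideal has a squarefree quadratic initial ideal, and its homogeneous coordinate ring is Koszul.
\end{theorem}

We do not settle the question for arbitrary smooth polytopes. We also obtain only part of the case in which one normal fan strictly refines the other, see Remark \ref{rem nested}.

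The difficulty in Theorem \ref{th main} is that the polygons have to be triangulated compatibly, although their edge lengths are unrelated. In Section \ref{sec core} we construct a lattice polygon $B$, depending only on the fan, that has a translate inside every $P_i$. The polytope $\Cay(B,\dots,B)$ is a product and is easy to triangulate. In Section \ref{sec placing} we enlarge the copies of $B$ one lattice point at a time, so that each new point is at lattice distance one from the facets it sees. For a smooth fan one can add a whole row of points at each step, and this preserves flagness. We do this in Section \ref{sec smooth}, where we also prove Theorem \ref{th towers}.

Finally, the assumption on the fans cannot be replaced by the integer decomposition property. Three-dimensional polytopes with this property and without a unimodular triangulation were found by Firla and Ziegler \cite{fz}. In Section \ref{sec example} we give one that is the Cayley sum of two parallelograms.

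\section{Preliminaries}

\subsection{The setup}
Polygons are convex, two-dimensional and lie in $\RR^2$, unless we say otherwise. For a primitive vector $e\in\ZZ^2$ and a polygon $K$ we put
$$h_e(x):=\det(x,e),\qquad \eta_K(e):=\max_{x\in K}h_e(x).$$
The face of $K$ on which this maximum is attained is a translate of $[0,\ell_K(e)e]$ for some $\ell_K(e)\geq 0$. We call it the \emph{$e$-face} of $K$. Both $\eta_K(e)$ and $\ell_K(e)$ are additive under Minkowski sums. For a lattice polygon $K$ the set
$$E(K):=\{e~|~\ell_K(e)>0\}$$
consists of the primitive edge vectors of $K$, oriented counterclockwise. Two lattice polygons have the same normal fan if and only if these sets agree.

Any finite family of lattice vectors with sum zero, arranged in cyclic order, bounds a possibly degenerate lattice polygon, unique up to translation. Taking the union of two families corresponds to taking the Minkowski sum.

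From now on $E$ is the set of primitive edge vectors of some lattice polygon. Let $u,v\in E$ be consecutive in counterclockwise order. The Hilbert basis $u=w_0,w_1,\dots,w_m=v$ of $\cone(u,v)$ satisfies
\begin{equation}\label{eq hilb}
\det(w_i,w_{i+1})=1,\qquad w_{i-1}+w_{i+1}=b_iw_i\quad\text{with }b_i\geq 2,
\end{equation}
see \cite[Section 10.2]{cls}. We write $\hE$ for the union of these Hilbert bases over all consecutive pairs. It corresponds to the minimal resolution of the toric surface. The fan is smooth if and only if $\hE=E$.

\subsection{Triangulations}
A triangulation of a lattice polytope is \emph{unimodular} if the vertices of every maximal simplex form an affine lattice basis. It is \emph{regular} if it is the projection of the lower convex hull of some function on the lattice points. It is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. We use the following known facts.

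\begin{enumerate}
\item[(T1)] Every lattice polygon has a regular unimodular triangulation. It has a quadratic triangulation if its boundary contains at least four lattice points \cite[Section 3.2]{bgt}.
\item[(T2)] A product of polytopes with regular unimodular (resp.\ quadratic) triangulations has such a triangulation \cite[Section 2]{hpps}.
\item[(T3)] Let $\cT$ be a regular triangulation of a polytope $C$, and let $p\notin C$ lie in its affine span. Adding the cones with apex $p$ over the simplices lying in the facets visible from $p$ gives a regular triangulation of $\conv(C\cup\{p\})$ \cite[Section 4.3]{drs}.
\item[(T4)] For $N\gg0$, the subdivision induced by $N\omega'+\omega$ is obtained by subdividing each cell of the subdivision induced by $\omega'$ according to $\omega$ \cite[Section 2.3]{drs}.
\item[(T5)] If a lattice polytope has a quadratic triangulation, then its toric ring is normal and Koszul, and its toric ideal has a squarefree quadratic initial ideal \cite[Chapter 8]{stu}, \cite{bgt}.
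\end{enumerate}

\subsection{Cayley sums}
Let $\Delta=\conv\{\epsilon_1,\dots,\epsilon_k\}\subset\RR^k$ be the standard simplex. The \emph{Cayley sum} of lattice polytopes $P_1,\dots,P_k$ is
$$\Cay(P_1,\dots,P_k):=\conv\Big(\bigcup_iP_i\times\{\epsilon_i\}\Big)=\Big\{(x,t)~\Big|~t\in\Delta,\ x\in\sum_it_iP_i\Big\}.$$
Its lattice points are those of the $P_i\times\{\epsilon_i\}$. Translating the $P_i$ by lattice vectors, independently of each other, gives an isomorphic lattice polytope. For polygons, the Cayley sum is cut out in $\RR^2\times\Delta$ by the inequalities
\begin{equation}\label{eq facets}
h_e(x)-\sum_it_i\eta_{P_i}(e)\leq0,\qquad e\in E(P_1)\cup\dots\cup E(P_k).
\end{equation}

\begin{lemma}\label{lem place}
Let $L\subset L'$ be lattice polygons such that $L'\setminus L$ contains exactly one lattice point. Assume that
$$\eta_{L'}(e)\leq\eta_L(e)+1\qquad\text{for all }e\in E(P_2)\cup\dots\cup E(P_k).$$
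If $\Cay(L,P_2,\dots,P_k)$ has a regular unimodular triangulation, then so does $\Cay(L',P_2,\dots,P_k)$.
\end{lemma}
\begin{proof}
Let $p$ be the new lattice point. By (T3) it is enough to show that the left side of every inequality \eqref{eq facets} for $\Cay(L,P_2,\dots,P_k)$ is at most $1$ at $(p,\epsilon_1)$. This value is $h_e(p)-\eta_L(e)$, so only $e\in E(L)$ remains to be checked. If the value is positive, then $p$ and a primitive segment of the $e$-face of $L$ span a triangle whose only lattice points are its vertices. Such a triangle is unimodular, so the value is $1$.
\end{proof}

\section{A common subpolygon}\label{sec core}

The vectors of $E$ need not sum to zero. We put $s:=-\sum_{e\in E}e$ and choose consecutive elements $w,w'\in\hE$ with $s\in\cone(w,w')$. Since $\det(w,w')=1$, we have
$$s=\alpha w+\beta w'\qquad\text{with }\alpha,\beta\in\ZZ_{\geq0}.$$

\begin{definition}
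The \emph{core} of $E$ is the lattice polygon $B$ bounded by the vectors $e\in E$, each taken once, together with $\alpha w$ and $\beta w'$.
\end{definition}

By construction $E\subset E(B)\subset\hE$.

\begin{proposition}\label{prop core}
Let $K$ be a lattice polygon with $E\subset E(K)$. Assume that $\alpha\beta=0$ or that no element of $E(K)$ lies in the interior of $\cone(w,w')$. Then a lattice translate of $K$ contains $B$.
\end{proposition}
\begin{proof}
Write the boundary of $K$ as a family of primitive vectors, remove one copy of each $e\in E$, and add $-s$. The new family has sum zero, so it bounds a possibly degenerate lattice polygon $R$. Since $-s$ belongs to the family, we can translate $R$ so that it contains $0$ and $s$.

The possibly degenerate triangle $T:=\conv\{0,\alpha w,s\}$ is bounded by $\alpha w$, $\beta w'$ and $-s$. Comparing edge vectors gives
\begin{equation}\label{eq mink}
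K+T=B+R
\end{equation}
after a lattice translation of $K$.

We claim that $T\subset R$. This is clear if $\alpha\beta=0$. Otherwise $R$ has no edge vector in the interior of $\cone(w,w')$, so some vertex $a$ of $R$ maximizes both $h_w$ and $h_{w'}$. The inequalities $h_w(a)\geq h_w(0)=0$ and $h_{w'}(a)\geq h_{w'}(s)=\alpha$ say that
$$a-\alpha w=\lambda w-\mu w'\qquad\text{with }\lambda,\mu\geq0.$$
Thus
$$\lambda\beta\,(0-\alpha w)+\mu\alpha\,(s-\alpha w)+\alpha\beta\,(a-\alpha w)=0.$$
So $\alpha w\in\conv\{0,s,a\}\subset R$, which proves the claim. Now \eqref{eq mink} gives $\eta_K-\eta_B=\eta_R-\eta_T\geq0$, and hence $B\subset K$.
\end{proof}

In particular, among the lattice polygons with a given smooth normal fan there is one that fits inside all the others. For a singular fan the core may have additional edges.

\begin{example}\label{ex run}
Let $E=\{(1,-1),(1,1),(0,1),(-2,1),(-1,-1),(0,-1)\}$. Then $s=(1,0)$ belongs to $\hE\setminus E$, and the core is a heptagon. It is shaded below inside the hexagons
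\begin{align*}
P_1&=\conv\{(0,0),(2,-2),(3,-1),(3,1),(1,2),(0,1)\},\\
P_2&=\conv\{(0,-1),(1,-2),(3,0),(3,1),(1,2),(0,1)\},
\end{align*}
which satisfy $E(P_1)=E(P_2)=E$.
$$
\begin{tikzpicture}[scale=0.6]
\foreach \d in {0,6}{
\begin{scope}[shift={(\d,0)}]
\filldraw[fill=black!15] (0,0)--(1,-1)--(2,-1)--(3,0)--(3,1)--(1,2)--(0,1)--cycle;
\foreach \x in {0,...,3} \foreach \y in {-2,...,2} \fill (\x,\y) circle (2pt);
\end{scope}}
\draw[thick] (0,0)--(2,-2)--(3,-1)--(3,1)--(1,2)--(0,1)--cycle;
\draw[thick] (6,-1)--(7,-2)--(9,0)--(9,1)--(7,2)--(6,1)--cycle;
\draw (-0.8,0.5) node{$P_1$} (9.8,0.5) node{$P_2$};
\end{tikzpicture}
$$
\end{example}

\section{Regular unimodular triangulations}\label{sec placing}

\subsection{Enlarging the core}
Let $K\supset B$ be a lattice polygon with $E\subset E(K)$. For $0\leq\tau\leq1$ we define
$$K_\tau:=(1-\tau)B+\tau K,\qquad L_\tau:=\conv(K_\tau\cap\ZZ^2).$$
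Both families increase from $B$ to $K$. We show that $\eta_{L_\tau}(e)$ never jumps by more than one if $e\in\hE$.

\begin{lemma}\label{lem floor}
For $e\in E$ we have $\eta_{L_\tau}(e)=\lfloor\eta_{K_\tau}(e)\rfloor$.
\end{lemma}
\begin{proof}
The inequality $\leq$ is clear. Since $\eta_B(e)$ is an integer, there is $\tau'\leq\tau$ with $\eta_{K_{\tau'}}(e)=\lfloor\eta_{K_\tau}(e)\rfloor$. The $e$-face of $K_{\tau'}$ lies on a lattice line, and its length is $(1-\tau')\ell_B(e)+\tau'\ell_K(e)\geq1$. Thus it contains a lattice point.
\end{proof}

Fix consecutive $u,v\in E$. We write $x\preceq y$ if $h_u(x)\leq h_u(y)$ and $h_v(x)\leq h_v(y)$. This implies $h_e(x)\leq h_e(y)$ for all $e\in\cone(u,v)$.

\begin{lemma}\label{lem dom}
Let $p\in\ZZ^2$ and $z\in K_\tau$ satisfy $p\preceq z$. Then $p\preceq y$ for some $y\in L_\tau$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem floor} there are $p_u,p_v\in L_\tau$ with $h_u(p_u)\geq h_u(p)$ and $h_v(p_v)\geq h_v(p)$. If $h_u(p_v)\geq h_u(p)$, we take $y=p_v$.

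Otherwise the line $h_u=h_u(p)$ meets $[p_v,p_u]$ in a point $y_1\in L_\tau$ and meets $[p_v,z]$ in a point $y_2\in K_\tau$. Note that $h_v(y_2)\geq h_v(p)$. If $h_v(y_1)\geq h_v(p)$, we take $y=y_1$. If not, then $p\in[y_1,y_2]\subset K_\tau$, and we take $y=p$.
\end{proof}

\begin{proposition}\label{prop chain}
There is a chain of lattice polygons from $B$ to $K$ in which every step $L\subset L'$ adds exactly one lattice point and satisfies
\begin{equation}\label{eq step}
\eta_{L'}(e)\leq\eta_L(e)+1\qquad\text{for all }e\in\hE.
\end{equation}
\end{proposition}
\begin{proof}
The family $L_\tau$ takes finitely many values. Let $L\subset L'$ be two consecutive ones. There is a smallest $\tau$ with $L'=L_\tau$, and $L=L_{\tau'}$ for all $\tau'<\tau$ close to $\tau$.

Let $e\in\hE$. In the notation of \eqref{eq hilb} we have $e=w_j$ with $0\leq j<m$, for some consecutive $u,v\in E$. Put $g:=w_j-w_{j+1}$ and $\gamma_i:=h_{w_i}(g)$. Then $\gamma_j=\gamma_{j+1}=1$ and
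$$\gamma_{i-1}-2\gamma_i+\gamma_{i+1}=(b_i-2)\gamma_i.$$
Since $b_i\geq2$, induction shows that $\gamma_i$ does not decrease as $i$ moves away from $\{j,j+1\}$. Hence
$$h_e(g)=1,\qquad h_u(g)\geq1,\qquad h_v(g)\geq1.$$
Let $p$ be a vertex of $L'$ that maximizes $h_e$. For $\tau'$ close enough to $\tau$, the polygon $K_{\tau'}$ contains a point $z$ so close to $p$ that $p-g\preceq z$. Lemma \ref{lem dom} now gives
$$\eta_L(e)\geq h_e(p-g)=\eta_{L'}(e)-1.$$

It remains to refine the step $L\subset L'$. We delete a vertex of $L'$ that is not in $L$, take the convex hull of the remaining lattice points, and repeat until we reach $L$. The smaller steps still satisfy \eqref{eq step}.
\end{proof}

\subsection{The triangulation}
The next result contains the first part of Theorem \ref{th main}. It allows each normal fan to lie anywhere between a fixed fan and its minimal resolution.

\begin{theorem}\label{th regular}
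Let $P_1,\dots,P_k$ be lattice polygons with $E\subset E(P_i)\subset\hE$ for all $i$. Then $\Cay(P_1,\dots,P_k)$ has a regular unimodular triangulation.
\end{theorem}
\begin{proof}
By Proposition \ref{prop core} we may assume that $B\subset P_i$ for all $i$. The polytope $\Cay(B,\dots,B)=B\times\Delta$ has a regular unimodular triangulation by (T1) and (T2). For $i=1,\dots,k$ in turn, we enlarge the $i$-th copy of $B$ to $P_i$ along the chain of Proposition \ref{prop chain}. Meanwhile every other summand is $B$ or one of $P_1,\dots,P_{i-1}$, so its edge vectors lie in $\hE$. Thus Lemma \ref{lem place} applies at every step.
\end{proof}

\begin{example}
In Example \ref{ex run} we start from the prism over $B$. We place $(3,-1)$ and $(2,-2)$ in the first polygon, and then $(0,-1)$ and $(1,-2)$ in the second.
\end{example}

\begin{remark}\label{rem nested}
For the last polygon the proof only needs $E\subset E(P_k)$ and the assumption of Proposition \ref{prop core}. Consider the setting of \cite{hnps} and \cite{cs}, where $k=2$ and $E=E(P_1)\subset E(P_2)$. We get a regular unimodular triangulation unless $\alpha\beta\neq0$ and $P_2$ has an edge vector in the interior of the single cone $\cone(w,w')$. For example, there is no exception if $P_1$ is centrally symmetric, since then $s=0$. We leave the exceptional case open.
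\end{remark}

\begin{remark}
A Minkowski decomposition $P=P_1+\dots+P_k$ gives a deformation of the affine Gorenstein toric threefold defined by $P$. Its total space is the toric variety of the cone over $\Cay(P_1,\dots,P_k)$, see \cite{alt}. In the situation of Theorem \ref{th regular}, this total space therefore has a projective crepant resolution.
\end{remark}

\section{Quadratic triangulations}\label{sec smooth}

\subsection{Cayley sums of segments}
The following description is standard. We include it because we need to extend a given triangulation.

\begin{lemma}\label{lem seg}
Let $D$ be a Cayley sum of lattice intervals $I_i\subset\RR$, some of which may be points. A function $\omega$ on the lattice points of $D$ induces a unimodular triangulation if and only if the slopes $\omega(p+1,\epsilon_i)-\omega(p,\epsilon_i)$ increase along each $I_i$ and are all distinct. This triangulation is then flag.
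\end{lemma}
\begin{proof}
An affine function on $D$ has the form $zx+\sum_ic_it_i$. Hence the cells of the subdivision are the faces of the polytopes $D_z$, $z\in\RR$, where $D_z$ is spanned by the lattice points at which $\omega-zx$ attains its minimum on their own interval. The condition on the slopes says exactly that every lattice point is a vertex of the subdivision and that every $D_z$ is a unimodular simplex.

For a lattice point $p$ of $D$, the set $\{z~|~p\in D_z\}$ is an interval. A set of lattice points spans a simplex if and only if their intervals have a common point. This holds as soon as the intervals meet pairwise.
\end{proof}

\subsection{Adding rows}
In this subsection $E=\hE$, so that $E(B)=E$. Let $L\subset L'$ be lattice polygons with $E(L),E(L')\subset E$. We say that $L'$ arises from $L$ by \emph{adding a row} if $\eta_{L'}(e)=\eta_L(e)+1$ for one $e\in E$, and $\eta_{L'}$ agrees with $\eta_L$ on the rest of $E$.

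\begin{lemma}\label{lem rows}
Every lattice polygon $K\supset B$ with $E(K)=E$ arises from $B$ by successively adding rows.
\end{lemma}
\begin{proof}
Write $E=\{e_1,\dots,e_n\}$ in cyclic order, with $e_{j-1}+e_{j+1}=c_je_j$. The corresponding curves $D_j$ on the toric surface have $D_j^2=-c_j$. For $a\in\RR^n$, the divisor $\sum_ia_iD_i$ has degree
$$\ell_j(a):=a_{j-1}+a_{j+1}-c_ja_j$$
on $D_j$. An integral vector $a$ equals $(\eta_L(e_j))_j$ for a possibly degenerate lattice polygon $L$ with $E(L)\subset E$ if and only if this divisor is nef, i.e.\ all $\ell_j(a)\geq0$, see \cite[Chapter 6]{cls}.

Choose an interior point $z$ of $B$ and $\varepsilon>0$ with $\varepsilon\eta_{B-z}(e_j)<1$ for all $j$, and put
$$a_j(\tau):=\eta_{K_\tau}(e_j)+\varepsilon\eta_{B-z}(e_j).$$
These functions are nondecreasing and $\ell_j(a(\tau))>1$. The vector $\lfloor a(\tau)\rfloor$ moves from $(\eta_B(e_j))_j$ to $(\eta_K(e_j))_j$. When several of its coordinates jump together, we raise them one at a time. Every vector $b$ in the resulting sequence has the form $b=a(\tau)-f$ with $f\in[0,1]^n$. We have to show that $b$ is nef.

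If $c_j\geq0$, then
$$\ell_j(b)=\ell_j(a(\tau))-f_{j-1}-f_{j+1}+c_jf_j>-1,$$
so the integer $\ell_j(b)$ is nonnegative. For $n\geq4$ this suffices. Indeed, the cone of curves has dimension at least two and is generated by the $D_j$, and a curve with $D_j^2>0$ lies in its interior. For $n=3$ the surface is $\mathbb{P}^2$, and $\ell_j(b)=b_1+b_2+b_3$ increases along the sequence.
\end{proof}

\begin{lemma}\label{lem flag}
Let $k\geq2$, let $E(P_i)=E$ for $i=2,\dots,k$, and let $L'$ arise from $L$ by adding a row. If $C=\Cay(L,P_2,\dots,P_k)$ has a quadratic triangulation, then so does $C'=\Cay(L',P_2,\dots,P_k)$.
\end{lemma}
\begin{proof}
Let $e$ be the direction of the new row and put
$$\lambda(x,t):=h_e(x)-t_1\eta_L(e)-\sum_{i\geq2}t_i\eta_{P_i}(e).$$
By \eqref{eq facets} we have $C=C'\cap(\lambda\leq0)$. Let $D:=C'\cap(\lambda\geq0)$, and let $F:=C\cap D$, which is a facet of $C$. Denote the $e$-faces of $L',L,P_2,\dots,P_k$ by $I_0,I_1,I_2,\dots,I_k$.

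For $(x,t)\in D$ the value $\lambda=\lambda(x,t)$ lies in $[0,t_1]$. Consider the polygon
$$M:=\lambda L'+(t_1-\lambda)L+t_2P_2+\dots+t_kP_k.$$
On $E\setminus\{e\}$ the function $\eta_M$ agrees with the support function of the fibre of $C'$ over $t$, and $\eta_M(e)=h_e(x)$. Thus $x$ lies on the $e$-face of $M$, which is
$$\lambda I_0+(t_1-\lambda)I_1+t_2I_2+\dots+t_kI_k.$$
Conversely, all such points lie in $D$. If $\mu$ is an integral linear form with $\mu(e)=1$, then the lattice isomorphism
$$(x,t)\mapsto(\mu(x);\lambda,t_1-\lambda,t_2,\dots,t_k)$$
therefore identifies $D$ with $\Cay(\mu(I_0),\dots,\mu(I_k))$ and $F$ with its face $\Cay(\mu(I_1),\dots,\mu(I_k))$.

Let $\omega$ induce a quadratic triangulation of $C$. Its restriction to $F$ satisfies the condition of Lemma \ref{lem seg}. We extend $\omega$ to the lattice points of $I_0$, choosing increasing slopes that differ from all previous ones. This induces a quadratic triangulation of $D$ which agrees on $F$ with that of $C$. Together they form a unimodular triangulation $\cT$ of $C'$. Adding $N\max(\lambda,0)$ with $N\gg0$ to the piecewise affine extension of $\omega$ makes it strictly convex across $F$, so $\cT$ is regular.

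No edge of $\cT$ crosses $F$. Hence a set of pairwise adjacent vertices lies entirely in $C$ or entirely in $D$, together with the edges joining them. In both cases it spans a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
The first part follows from Theorem \ref{th regular}. Let the fan be smooth. We may assume $k\geq2$, since $P_1$ is a face of $\Cay(P_1,P_1)$, and we may assume $B\subset P_i$ by Proposition \ref{prop core}. The core is either a unimodular triangle or has at least four vertices. Thus $B\times\Delta$ has a quadratic triangulation by (T1) and (T2). We enlarge the copies of $B$ one after another by Lemma \ref{lem rows}, and apply Lemma \ref{lem flag} at each step.
\end{proof}

\begin{corollary}
Let $\mathcal L_1,\dots,\mathcal L_k$ be ample line bundles on a smooth projective toric surface $S$. The ring
$$\bigoplus_{a\in\ZZ^k_{\geq0}}H^0(S,\mathcal L_1^{a_1}\otimes\dots\otimes\mathcal L_k^{a_k})$$
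is generated in total degree one, and its ideal of relations has a quadratic Gr\"obner basis.
\end{corollary}
\begin{proof}
This is the semigroup ring of the cone over the Cayley sum of the polygons of the $\mathcal L_i$, so (T5) applies.
\end{proof}

\subsection{Toric bundles}
Let $Q\subset\RR^m$ be a lattice polytope. We say that a polytope $P$ is a \emph{polygon bundle} over $Q$ if
$$P=\{(x,y)\in\RR^2\times Q~|~h_e(x)\leq a_e(y)\text{ for all }e\in E\},$$
where the $a_e$ are integral affine functions and the fibre $P_y$ over every lattice point $y\in Q$ is a lattice polygon with $E(P_y)=E$. An \emph{interval bundle} is given similarly by $a(y)\leq x\leq b(y)$, where $a,b$ are integral affine functions with $a\leq b$ on $Q$. For interval bundles the next statement is the known chimney construction of \cite{dhz}, \cite{hpps}.

\begin{proposition}\label{prop bundle}
Let $P$ be a polygon bundle or an interval bundle over $Q$. If $Q$ has a regular unimodular triangulation, then so does $P$. If $Q$ has a quadratic triangulation and the fibres are smooth polygons or intervals, then $P$ has a quadratic triangulation.
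\end{proposition}
\begin{proof}
Let $C$ be the Cayley sum of the fibres $P_y$ over all lattice points $y\in Q$. Its lattice points correspond bijectively to those of $P$. By Theorem \ref{th main} or Lemma \ref{lem seg}, some function $\omega$ on these points induces a unimodular triangulation of $C$. We choose it flag if the fibres are smooth polygons or intervals.

Let $\omega'$ induce the given triangulation of $Q$, and let $\sigma$ be one of its simplices, with vertices $y_i$. The fibre over $\sum t_iy_i$ is $\sum t_iP_{y_i}$, because both are defined by the same inequalities. Since $\sigma$ is unimodular, the part $P_\sigma$ of $P$ over $\sigma$ is lattice isomorphic to a face of $C$. By (T4), the function $N\omega'(y)+\omega(x,y)$ with $N\gg0$ triangulates every $P_\sigma$ in the same way as this face. This gives a regular unimodular triangulation of $P$.

Suppose that both triangulations are flag. A set of pairwise adjacent vertices of $P$ projects to a set of pairwise adjacent vertices of $Q$. It therefore lies in one $P_\sigma$, where it spans a simplex.
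\end{proof}

\begin{proof}[Proof of Theorem \ref{th towers}]
We use induction on $r$, the case $r=0$ being trivial. The composition $X\to X_1$ is a toric fibre bundle, and its fibre $Y$ is a tower of length $r-1$. The fan of $X$ is split by the fans of $X_1$ and $Y$, see \cite[Section 3.3]{cls}. After splitting the lattice, its rays are generated by the vectors $(0,f)$ and $(n,\phi(n))$, where $f$ and $n$ run through the ray generators of $Y$ and $X_1$. Thus the polytope of $\mathcal L$ has the form
$$P=\{(x,y)~|~y\in Q,\ \langle x,n\rangle\geq-d_n-\langle y,\phi(n)\rangle\text{ for all }n\},$$
where $Q$ is the polytope of $\mathcal L|_Y$ and $d_n\in\ZZ$. By induction $Q$ has a quadratic triangulation.

Over a vertex of $Q$ these inequalities describe the restriction of $\mathcal L$ to an invariant section of $X\to X_1$, which is ample. The ample cone is convex, so they describe an ample divisor on $X_1$ over every lattice point of $Q$. If $X_1$ is a surface, then $P$ is therefore a bundle of smooth polygons over $Q$.

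If $X_1=\mathbb{P}^d$, an integral change of coordinates turns the inequalities into $x_i\geq0$ and $x_1+\dots+x_d\leq a(y)$. Then $P$ is obtained from $Q$ by the $d$ successive interval bundles
$$0\leq x_i\leq a(y)-x_1-\dots-x_{i-1}.$$
In both cases Proposition \ref{prop bundle} gives a quadratic triangulation of $P$. The remaining claims follow from (T5).
\end{proof}

\section{A Cayley sum without a unimodular triangulation}\label{sec example}

A lattice polytope $C$ has the \emph{integer decomposition property} if, for every $n\geq1$, each lattice point of $nC$ is a sum of $n$ lattice points of $C$. This is necessary for the existence of a unimodular triangulation. We show that it is not sufficient for Cayley sums of two polygons.

In this section $(x,y)$ are the coordinates on $\RR^2$. Let $P$ be the parallelogram with vertices
$$p_0=(0,0),\quad p_1=(0,1),\quad p_2=(1,1),\quad p_3=(1,2).$$
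Let $Q$ be the parallelogram with vertices $(0,0),(0,1),(5,-3),(5,-2)$. Its other lattice points are
$$q_1=(1,0),\quad q_2=(2,-1),\quad q_3=(3,-1),\quad q_4=(4,-2).$$

\begin{proposition}
The polytope $C=\Cay(P,Q)$ has the integer decomposition property, but it has no unimodular triangulation, regular or not.
\end{proposition}
\begin{proof}
Since $\dim C=3$, it is enough to check the decomposition property for $n=2$, see \cite[Section 1.3]{bgt}. The lattice points of $2P$ and $2Q$ decompose by (T1). The polygon $P+Q$ has area $20$ and eight lattice points on its boundary, so it has $25$ lattice points by Pick's formula. The sums of lattice points of $P$ and $Q$ are the following $25$ points:
$$
\begin{array}{c|ccccccc}
x&0&1&2&3&4&5&6\\ \hline
y&0,\dots,2&0,\dots,3&-1,\dots,2&-1,\dots,1&-2,\dots,1&-3,\dots,0&-2,\dots,0
\end{array}
$$
This proves the first claim.

Suppose that $\cT$ is a unimodular triangulation of $C$. It divides the facet $P$ into a triangle $\sigma\supset[p_0,p_2]$ and a triangle $\sigma'\supset[p_1,p_3]$. Let $q,q'\in Q$ be the remaining vertices of the tetrahedra containing $\sigma$ and $\sigma'$.

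Consider an edge $[p,p+e]$ of one of these triangles. Every further tetrahedron containing it is its join with a segment in $Q$. By unimodularity, the values of $h_e$ at the ends of this segment differ by one. Going around the edge, we thus obtain a sequence of lattice points of $Q$ on which $h_e$ takes consecutive integer values, and each of them is adjacent in $\cT$ to both $p$ and $p+e$. For the diagonal of $P$ the sequence runs from $q$ to $q'$. For a side of $P$ it starts at $q$ or $q'$, according to the triangle containing that side. It ends at a point of $Q$ maximizing the outer normal of the side.

The outer normals of $[p_0,p_2]$ and $[p_1,p_3]$ are $x-y$ and $y-x$. On the lattice points of $Q$ the function $x-y$ takes the values
$$-1,\ 0,\ 1,\ 3,\ 4,\ 6,\ 7,\ 8.$$
Since $2$ and $5$ are missing, we have $x-y\geq6$ at $q$ and $x-y\leq1$ at $q'$. Hence $q$ has $x\geq4$ and $q'$ has $x\leq1$.

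The function $2x-y$ is now at most $2$ at $q'$ and at least $10$ at $q$, and it does not take the value $3$ on the lattice points of $Q$. So the diagonal is not $[p_0,p_3]$. Thus $\sigma=\conv\{p_0,p_1,p_2\}$ and $\sigma'=\conv\{p_1,p_2,p_3\}$.

The sequence of $[p_0,p_1]$ runs from $q$ to the line $x=0$, so it contains $q_3$, the only lattice point of $Q$ with $x=3$. The sequence of $[p_2,p_3]$ runs from $q'$ to the line $x=5$, so it contains $q_2$. Hence $[p_1,q_3]$ and $[p_2,q_2]$ are distinct edges of $\cT$. They have the same midpoint, because $p_1+q_3=(3,0)=p_2+q_2$. This is a contradiction.
\end{proof}

\end{document}
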